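\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ZM}{\mathfrak{Z}(\mathcal{M})}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\id}{\mathrm{id}}
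\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Bijectivity of Miyashita action and its converse]{Miyashita Action in Monoidal Categories:\\ Bijectivity and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni and El Kaoutit proved that Miyashita action is bijective for a separable Azumaya monoid $A$ in a symmetric abelian category, provided that the unit object is a generator and the bimodule $A\otimes A$ is a summand of a finite sum of copies of $A$. We prove bijectivity for every Azumaya monoid in a braided abelian category, and relative to all submonoids over which it is faithfully projective. In the symmetric case we obtain converses for both remaining hypotheses. In particular, a faithful monoid is Azumaya if and only if the action on its tensor square is surjective. The method needs no braiding. When centralizers are formed in the Drinfeld centre, it gives bijectivity over the full centre for every simple algebra in a finite tensor category, with no Azumaya condition. As an application we treat all Azumaya comodule algebras over a flat Hopf algebroid.
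\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\subsection{Motivation and overview}
Let $S$ be a subring of a ring $A$, and let $X\subseteq A$ be an invertible $S$-sub-bimodule with inverse $Y$. A decomposition $1=\sum x_iy_i$ with $x_i\in X$, $y_i\in Y$ gives an automorphism $v\mapsto\sum x_ivy_i$ of the centralizer of $S$. This action is due to Miyashita \cite[\S1]{Mi}. When $A$ is an Azumaya $S$-algebra, it identifies the group of invertible submodules with the automorphism group of $A$. Invertible submodules thus replace the units of the Skolem--Noether theorem, which need not suffice when the Picard group is not trivial \cite{RZ}.

Ardizzoni and El Kaoutit \cite{AE} extended the action to a monoid $A$ in a monoidal abelian category $\M$. They defined a homomorphism $\Phi$ from the group $\Inv_\I(A)$ of invertible subobjects to the automorphism group of the algebra $\Z(A)=\Hom(\I,A)$. For symmetric $\M$ they lifted it to
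\[
\Gamma:\Inv_\I(A)\longrightarrow\Aut(A).
\]
Their two main results are the following.
\begin{itemize}
\item $\Phi$ is bijective if $A$ is right flat, $A\otimes A\sim A$, the commutant of $\Z(A)$ is $\I$, and every automorphism of $\Z(A)$ is induced by one of $A$ \cite[Theorem 3.12]{AE}.
\item $\Gamma$ is bijective if $A$ is a separable Azumaya monoid with an internal hom functor, $A\otimes A\mid A$, and $\I$ is a generator \cite[Corollary 4.9]{AE}.
\end{itemize}
The condition $A\otimes A\mid A$ forces an Azumaya monoid to be a summand of some $\I^n$ (Remark \ref{rem:kunneth}). In a category of group representations it therefore allows only trivial actions. Our aim is to find the hypotheses that bijectivity really requires.

\subsection{Description of the main results}
In Section \ref{sec:inter} we construct, for submonoids $R,S$ of $A$ with centralizers $V_R,V_S$, a map
\[
\Gamma^{R,S}:\Inv_{R,S}(A)\longrightarrow\Iso(V_S,V_R).
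\]
Centralizers are taken in a chosen subcategory of the Drinfeld centre, so that $\M$ need not be braided. Section \ref{sec:image} contains the result from which bijectivity is derived. By Theorem \ref{thm:conj}, two \emph{dense} monoid morphisms into $A$ are conjugate under an invertible sub-bimodule if and only if they have the same annihilator, and the sub-bimodule is then unique. This determines the image of $\Gamma^{R,S}$ when the centralizers are dense.

In Section \ref{sec:azumaya} the category is braided. Theorem \ref{thm:main} states that \emph{$\Gamma$ is an isomorphism for every Azumaya monoid, and $\Gamma^{R,S}$ is bijective for all submonoids $R,S$ over which it is faithfully projective}. Separability, the generator, the condition $A\otimes A\mid A$ and the symmetry are all removed.

Section \ref{sec:converse} proves the converses. By Theorem \ref{thm:converse}, \emph{a faithful monoid $A$ in a symmetric category is Azumaya if and only if $\Gamma$ is surjective for $A\otimes A$}. The same theorem gives a braided version. Theorem \ref{thm:relconverse} concerns a submonoid $S$ which has a dualizable centralizer and equals its double centralizer. It shows that faithful projectivity over $S$ is equivalent to the stability of bijectivity under tensor products.

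In Section \ref{sec:nobraid} no braiding is assumed. Theorem \ref{thm:H} and Proposition \ref{prop:penrose} give the bijectivity of $\Phi$ for faithfully projective extensions without any assumption on lifting automorphisms. They also remove flatness and the condition $A\mid A\otimes A$ from the first result quoted above. Theorem \ref{thm:finite} dispenses with the Azumaya condition: \emph{for every simple algebra $A$ in a finite tensor category, $\Gamma^{R,S}$ is a bijection onto the isomorphisms over the full centre of $A$}, whenever $R$ and $S$ are products of simple algebras. Section \ref{sec:hopf} treats Hopf algebroids and settles the points left open in \cite[Remark 5.6]{AE}.

We now indicate what is taken from earlier work. For rings, the link between the action and similarity of twisted bimodules is Miyashita's \cite{Mi}, and the condition $A\otimes_SA\mid A$ is Hirata's \cite{Hi}. Rosenberg--Zelinsky homomorphisms from automorphism groups to Picard groups are known in monoidal categories, see \cite{VZ,BFRS} and \cite[\S5.5]{DN}, and \cite{GM} relates invertible subobjects to Picard groups. The case $R=S=\I$ of Theorem \ref{thm:main} is a refinement of those constructions. What goes beyond them is the relative theory, the converses and the non-braided results. Innerness of the flip of an Azumaya algebra over a ring is due to Goldman, see \cite[Chapter IV]{KO}. The converse over a field is \cite[Corollary 3.2]{BHKV}, following work of Sakai and Bunce. Our use of bimodules generated by central elements follows Artin \cite{Ar} and Hirata.

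\subsection{Basic notions, notations and general assumptions}
Throughout, $(\M,\otimes,\I)$ is a monoidal abelian category whose tensor product is additive and right exact in each variable. Associativity and unit constraints are suppressed. The identity of an object $U$ is written $U$ or $\id_U$, and composition is written by juxtaposition. The letter $A$ denotes a monoid with multiplication $m$ and unit $u$. It is \emph{faithful} if the functor $A\otimes-$ is faithful. The symbols $\Aut$ and $\Iso$ refer to monoid morphisms. For bimodules, $M\mid N$ means that $M$ is a summand of some $N^n$, and $M\sim N$ means $M\mid N$ and $N\mid M$.

An object of the Drinfeld centre $\ZM$ is an object $V$ with isomorphisms $c_{U,V}:U\otimes V\to V\otimes U$, natural in $U$, such that
\[
c_{U\otimes U',V}=(c_{U,V}\otimes U')(U\otimes c_{U',V}).
\]
If $\M$ has a braiding $c$, we regard it as a full subcategory of $\ZM$. The mirror braiding is $\bar c_{U,V}=c_{V,U}^{-1}$. References to \cite{AE} use the numbering of the arXiv version.

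\section{Invertible sub-bimodules and intertwiners}\label{sec:inter}

Here we express invertibility through products of subobjects, and we characterize the action by a single equation.

\subsection{Invertible sub-bimodules}
For $x:U\to A$ and $y:U'\to A$ put $x\cdot y=m(x\otimes y)$. For subobjects $X,Y$ of $A$ with monomorphisms $i_X,i_Y$ put $XY=\im(i_X\cdot i_Y)$. A tensor product of epimorphisms is an epimorphism. Hence $\im(x\cdot y)=\im(x)\im(y)$, and the product of subobjects is associative. There are two cancellation rules:
\begin{equation}\label{eq:cancel}
AX=A,\ \ i_X\cdot a=i_X\cdot b\ \Longrightarrow\ a=b;\qquad\quad
XA=A,\ \ a\cdot i_X=b\cdot i_X\ \Longrightarrow\ a=b.
\end{equation}
For the first, multiply by $\id_A$ on the left, cancel the epimorphism $A\cdot i_X$, and insert the unit. The second is similar.

\begin{definition}
Let $R,S$ be submonoids of $A$. We denote by $\Inv_{R,S}(A)$ the collection of subobjects $X=RXS$ for which there is a subobject $Y=SYR$ with $XY=R$ and $YX=S$. We put $\Inv_S(A)=\Inv_{S,S}(A)$.
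\end{definition}

The inverse $Y$ is unique, and $AX=XA=AY=YA=A$. The following standard argument from Morita theory shows that this definition agrees with that of \cite{AE}.

\begin{lemma}\label{lem:morita}
In this situation, multiplication induces isomorphisms $X\otimes_SY\cong R$ and $Y\otimes_RX\cong S$.
\end{lemma}
\begin{proof}
Let $p:Q=X\otimes_SY\to R$ be the induced epimorphism, let $k$ be its kernel, and let $\lambda,\rho$ be the actions of $R$ on $Q$. Since $YX\subseteq S$, the morphisms $\lambda(p\otimes Q)$ and $\rho(Q\otimes p)$ agree after composition with the epimorphism $X\otimes Y\otimes X\otimes Y\to Q\otimes Q$. So they are equal, and $\lambda(p\otimes k)=0$. Thus $\lambda(R\otimes k)=0$, and inserting the unit gives $k=0$. Exchange $X$ and $Y$ for the other isomorphism.
\end{proof}

\subsection{Intertwiners}
\begin{definition}
Let $V\in\ZM$, and let $f,g:V\to A$ be morphisms in $\M$. A morphism $x:U\to A$ \emph{intertwines} $(f,g)$ if
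\[
x\cdot g=(f\cdot x)\,c_{U,V}.
\]
A subobject intertwines $(f,g)$ if its monomorphism does. A submonoid $S$ \emph{commutes} with $g$ if it intertwines $(g,g)$. It is the \emph{commutant} of $g$ if, in addition, every morphism intertwining $(g,g)$ factors through it.
\end{definition}

The following rules come directly from the naturality and multiplicativity of $c$ and the right exactness of $\otimes$.
\begin{enumerate}[({I}1)]
\item If $x$ intertwines $(f,g)$ and $y$ intertwines $(g,h)$, then $x\cdot y$ intertwines $(f,h)$.
\item A morphism intertwines $(f,g)$ if and only if its image does. This property passes to subobjects and to finite sums of subobjects.
\item If $x$ intertwines $(f,g)$, then it intertwines $(fp,gp)$ for every $p:V'\to V$ in $\ZM$. If it also intertwines $(f',g')$, then it intertwines $(f\cdot f',g\cdot g')$.
\end{enumerate}

\begin{proposition}\label{prop:action}
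Let $X\in\Inv_{R,S}(A)$ have inverse $Y$, and let $g:V\to A$ commute with $S$. There is a unique $f:V\to A$ such that $X$ intertwines $(f,g)$. Moreover, $Y$ intertwines $(g,f)$ and $R$ commutes with $f$. Writing $f=X\triangleright g$, we have $X\triangleright u=u$ and, whenever the terms are defined,
\[
X\triangleright(gp)=(X\triangleright g)p,\qquad X\triangleright(g\cdot g')=(X\triangleright g)\cdot(X\triangleright g'),\qquad (XX')\triangleright g=X\triangleright(X'\triangleright g).
\]
\end{proposition}
\begin{proof}
Since $S$ commutes with $g$, the morphism $(i_X\cdot g\cdot i_Y)(X\otimes c_{Y,V})$ is $S$-balanced. By Lemma \ref{lem:morita} it induces a left $R$-linear morphism $R\otimes V\to A$, which has the form $i_R\cdot f$. Thus
\begin{equation}\label{eq:formula}
i_X\cdot i_Y\cdot f=(i_X\cdot g\cdot i_Y)(X\otimes c_{Y,V}).
\end{equation}
Cancelling $i_X$ shows that $Y$ intertwines $(g,f)$. Since $YX=S$, it follows that
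\[
i_Y\cdot\big((f\cdot i_X)c_{X,V}\big)=(g\cdot i_Y\cdot i_X)c_{Y\otimes X,V}=i_Y\cdot i_X\cdot g.
\]
Cancelling $i_Y$ shows that $X$ intertwines $(f,g)$. Uniqueness follows from the second rule in \eqref{eq:cancel}. The remaining assertions follow from uniqueness and (I1)--(I3).
\end{proof}

We call $f$ and $g$ \emph{conjugate} if $f=X\triangleright g$ for some $R$, $S$ and $X$ as above.

\begin{lemma}\label{lem:criterion}
Suppose that $f,g:V\to A$ have commutants $R$ and $S$.
\begin{enumerate}[(i)]
\item If $X\in\Inv_{R,S}(A)$ and $X\triangleright g=f$, then $X$ is the largest subobject intertwining $(f,g)$. In particular it is unique.
\item Such an $X$ exists if there are subobjects $X_0$ and $Y_0$, intertwining $(f,g)$ and $(g,f)$ respectively, for which one of the following holds:
\begin{enumerate}[(a)]
\item $u$ factors through $X_0Y_0$ and through $Y_0X_0$;
\item $AX_0=A=AY_0$, and the functors $A\otimes_R-$ and $A\otimes_S-$ are faithful.
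\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X'$ intertwines $(f,g)$, then $YX'\subseteq S$ by (I1). Hence $X'\subseteq RX'=XYX'\subseteq X$.

(ii) Put $X=RX_0S$ and $Y=SY_0R$. They intertwine $(f,g)$ and $(g,f)$, so $XY$ is a left ideal of $R$. In case (a) it contains the unit. In case (b) we have $A\otimes_R(R/XY)\cong A/AXY=0$. In both cases $XY=R$, and likewise $YX=S$.
\end{proof}

\subsection{Miyashita action on centralizers}
Fix a full monoidal subcategory $\mathcal V$ of $\ZM$. We take $\mathcal V=\M$ in Sections \ref{sec:azumaya} and \ref{sec:converse}, and $\mathcal V=\ZM$ in Subsection \ref{ssec:finite}.

\begin{definition}
A \emph{centralizer} of $S$ is a morphism $g_S:V_S\to A$ which commutes with $S$, has $V_S\in\mathcal V$, and is universal with these properties. That is, every $h:W\to A$ commuting with $S$, with $W\in\mathcal V$, equals $g_Sh_0$ for a unique $h_0$ in $\mathcal V$.
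\end{definition}

By (I3), $V_S$ is a monoid in $\mathcal V$ and $g_S$ is a monoid morphism. If $R$ and $S$ have centralizers and $X\in\Inv_{R,S}(A)$, define $\Gamma_X:V_S\to V_R$ by
\[
X\triangleright g_S=g_R\,\Gamma_X.
\]
By Proposition \ref{prop:action}, $\Gamma_X$ is a monoid morphism, $\Gamma_{XX'}=\Gamma_X\Gamma_{X'}$ and $\Gamma_S=\id$. We obtain the \emph{Miyashita action}
\[
\Gamma^{R,S}:\Inv_{R,S}(A)\longrightarrow\Iso(V_S,V_R),
\]
which is a group homomorphism when $R=S$. If $\mathcal V=\M$ is braided and $u$ is monic, then $V_\I=A$. We then write $\Gamma=\Gamma^{\I,\I}$. For symmetric $\M$, formula \eqref{eq:formula} shows that this is the map of \cite[Proposition 4.1]{AE}.

Let $\Z_S(A)$ be the algebra of morphisms $t:\I\to A$ commuting with $S$. The rule $\Phi_X(t)=X\triangleright t$ gives the map $\Phi$ of \cite[Proposition 2.3]{AE}, again by \eqref{eq:formula}.

\section{The image of Miyashita action}\label{sec:image}

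This section describes the image of the action under a density condition, which will be verified case by case afterwards.

\subsection{Dense morphisms}
For a left $S$-module $N$, let $\eta_N:N\to A\otimes_SN$ be induced by $u$.

\begin{lemma}\label{lem:pure}
Suppose that $A\otimes_S-:{}_S\M\to\M$ is faithful. Then every $\eta_N$ is monic. Every $x:U\to A$ with $x\otimes_Su=u\otimes_Sx$ factors through $S$.
\end{lemma}
\begin{proof}
Let $k$ be the kernel of $\eta_N$. Then $A\otimes_Sk$ is the left $A$-linear extension of $\eta_Nk=0$, so $k=0$. For the second claim, let $q:A\to A/S$ be the quotient. Applying $A\otimes_Sq$ to the given equality yields $\eta_{A/S}\,qx=0$, so $qx=0$.
\end{proof}

The same proof shows that a faithful monoid has a monic unit.

\begin{definition}
We say that $A$ is \emph{faithfully projective} over $S$ if $A\otimes_S-$ is faithful and $A$ has a dual as a right $S$-module. The latter means that there are a left $S$-module $A^\vee$, a morphism $\coev:\I\to A\otimes_SA^\vee$ and an $S$-bimodule morphism $\ev:A^\vee\otimes A\to S$ satisfying the two triangle identities.
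\end{definition}

Assume this from now on, and put
\[
E_S=A\otimes_SA^\vee,\qquad \epsilon=A\otimes_S\ev:E_S\otimes A\to A.
\]
As usual \cite[Proposition 1.4]{AE}, $A^\vee\otimes-$ is left adjoint to $A\otimes_S-$, and $\phi\mapsto\epsilon(\phi\otimes A)$ is a bijection
\begin{equation}\label{eq:end}
\Hom(U,E_S)\cong\Hom_{\text{-}S}(U\otimes A,A).
\end{equation}
Through \eqref{eq:end}, the morphism $\epsilon(E_S\otimes m)$ defines a right action of $A$, which makes $E_S$ an $A$-bimodule.

For $W\in\ZM$, let $\Fb(W)$ be the $A$-bimodule $A\otimes W$ with right action $(m\otimes W)(A\otimes c_{A,W}^{-1})$. For $h:W\to A$ put
\[
\mu_h=(A\cdot A\cdot h)(A\otimes c_{A,W}^{-1}):A\otimes W\otimes A\longrightarrow A.
\]
For rings this is the map $a\otimes w\otimes b\mapsto ab\,h(w)$.

\begin{lemma}\label{lem:kappa}
The equation $\epsilon(\kappa_h\otimes A)=\mu_h$ defines a bijection $h\mapsto\kappa_h$, natural in $W$, from the morphisms $W\to A$ commuting with $S$ onto $\Hom_{A,A}(\Fb(W),E_S)$.
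\end{lemma}
\begin{proof}
For an $A$-bimodule $P$, the bijection \eqref{eq:end} gives
\[
\Hom_{A,A}(P,E_S)\cong\Hom_{A,S}(P\otimes_AA,A)\cong\Hom_{A,S}(P,A).
\]
The left $A$-linear morphisms $\Fb(W)\to A$ are the morphisms $A\cdot h$. Such a morphism is right $S$-linear exactly when $(i_S\cdot h)c_{S,W}^{-1}=h\cdot i_S$. Its composite with the right action of $A$ on $\Fb(W)$ is $\mu_h$.
\end{proof}

\begin{definition}
A morphism $g:V\to A$ commuting with $S$ is \emph{dense over $S$} if $\kappa_g:A\otimes V\to E_S$ is an epimorphism. Its \emph{annihilator} is $\Ann(g)=\ker\kappa_g$.
\end{definition}

Thus $\Ann(g)$ is the largest subobject $K$ of $A\otimes V$ such that $\mu_g$ vanishes on $K\otimes A$. In particular it does not depend on $S$.

\begin{lemma}\label{lem:double}
If $g$ is dense over $S$, then $S$ is the commutant of $g$.
\end{lemma}
\begin{proof}
Let $x:U\to A$ intertwine $(g,g)$. Then
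\[
\mu_g(A\otimes V\otimes x)=A\cdot g\cdot x=\big(\mu_g(A\otimes V\otimes u)\big)\cdot x.
\]
Since $\kappa_g$ is epic, $\epsilon(E_S\otimes x)=\big(\epsilon(E_S\otimes u)\big)\cdot x$. Composing with $\eta_{A^\vee}\otimes U$ gives
\[
i_S\,\ev(A^\vee\otimes x)=\big(i_S\,\ev(A^\vee\otimes u)\big)\cdot x.
\]
Both sides are left $S$-linear morphisms $A^\vee\otimes U\to A$. By a triangle identity, their adjoints $U\to A\otimes_SA$ are $x\otimes_Su$ and $u\otimes_Sx$. Now apply Lemma \ref{lem:pure}.
\end{proof}

\subsection{The conjugacy theorem}\label{ssec:conj}
Let $V$ be a monoid in $\ZM$, and let $g:V\to A$ be a monoid morphism commuting with $S$. Write $A_g$ for $A$ regarded as an $(A,V)$-bimodule through $g$. If $M$ is an $(A,V)$-bimodule and $U\in\M$, then $M\otimes U$ is again one, with $V$ acting through $c_{U,V}$. For a left $S$-module $N$, both morphisms $A_g\otimes S\otimes N\rightrightarrows A_g\otimes N$ are $V$-linear. We therefore have a functor
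\[
F_g:{}_S\M\longrightarrow{}_A\M_V,\qquad N\longmapsto A_g\otimes_SN,
\]
with $F_g(S)=A_g$ and $F_g(N\otimes U)=F_g(N)\otimes U$. In particular $E_S=F_g(A^\vee)$ is an $(A,V)$-bimodule, and $\epsilon=F_g(\ev)$ is a morphism of such bimodules.

\begin{lemma}\label{lem:bimod}
The morphism $\kappa_g$ is the $(A,V)$-bimodule morphism $A\otimes V\to F_g(A^\vee)$ which extends $\coev$.
\end{lemma}
\begin{proof}
Let $\kappa'$ be that extension. Then $\epsilon(\kappa'\otimes A)(A\otimes c_{A,V})$ is a bimodule morphism from the free bimodule $A\otimes A\otimes V$ to $A_g$. It extends $\epsilon(\coev\otimes A)=\id_A$, so it equals $A\cdot A\cdot g$. Hence $\epsilon(\kappa'\otimes A)=\mu_g$.
\end{proof}

\begin{theorem}\label{thm:conj}
Let $A$ be faithfully projective over $R$ and over $S$, and let $V$ be a monoid in $\ZM$. Let $f,g:V\to A$ be monoid morphisms, dense over $R$ and $S$ respectively. Then there is $X\in\Inv_{R,S}(A)$ with $X\triangleright g=f$ if and only if $\Ann(f)=\Ann(g)$. Such an $X$ is unique.
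\end{theorem}
\begin{proof}
By Lemma \ref{lem:double}, $R$ and $S$ are the commutants of $f$ and $g$. Uniqueness follows from Lemma \ref{lem:criterion}(i).

If $X\triangleright g=f$, the intertwining equation gives
\[
\mu_g\big(A\otimes V\otimes(A\cdot i_X)\big)=\mu_f\cdot i_X.
\]
Here $A\cdot i_X$ is epic, and $i_X$ can be cancelled on the right. So $\mu_f$ and $\mu_g$ vanish on $K\otimes A$ for the same subobjects $K$.

Conversely, suppose that the annihilators agree. By Lemma \ref{lem:bimod}, $E_R$ and $E_S$ are then the same quotient of the $(A,V)$-bimodule $A\otimes V$. Let $N=A^\vee\otimes A$, where $A^\vee$ is the dual over $R$. We obtain a morphism of $(A,V)$-bimodules
\[
\varphi:F_f(N)=E_R\otimes A\cong E_S\otimes A\overset{\epsilon}{\longrightarrow}A_g.
\]
It is epic, because $\epsilon(\coev\otimes A)=\id_A$. Put $x=\varphi\,\eta_N$. Left $A$-linearity of $\varphi$ shows that $A\cdot x$ is epic. Together with right $V$-linearity, it gives $x\cdot g=(f\cdot x)c_{N,V}$. So $X_0=\im(x)$ intertwines $(f,g)$, and $AX_0=A$. Exchanging $f$ and $g$ produces $Y_0$, and Lemma \ref{lem:criterion}(ii)(b) applies.
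\end{proof}

\begin{corollary}\label{cor:image}
Let $A$ be faithfully projective over $R$ and $S$, and suppose that their centralizers exist and are dense. Then $\Gamma^{R,S}$ is injective. Its image consists of those $\theta$ for which $A\otimes\theta$ maps $\Ann(g_S)$ onto $\Ann(g_R)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:conj} to $g=g_S$ and $f=g_R\theta$, noting that $\kappa_f=\kappa_{g_R}(A\otimes\theta)$.
\end{proof}

\section{Miyashita action on Azumaya monoids}\label{sec:azumaya}

In this section $\M$ is braided and $\mathcal V=\M$. We show that both annihilators in Corollary \ref{cor:image} vanish when $A$ is Azumaya.

\subsection{Characterizations of Azumaya monoids}
Let $F=F_{\id}:\M\to{}_A\M_A$. Thus $F(U)=A\otimes U$ has right action $(m\otimes U)(A\otimes c_{U,A})$, and $\Fb$ is the same functor for the mirror braiding. Bimodule morphisms $F(U)\to M$ correspond to \emph{central} morphisms $w:U\to M$. These are the morphisms satisfying $\rho(w\otimes A)=\lambda(A\otimes w)c_{U,A}$, where $\lambda,\rho$ are the actions on $M$.

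\begin{definition}
The monoid $A$ is \emph{Azumaya} if $F$ is an equivalence. Separability is not required.
\end{definition}

The equivalence of (i), (iii) and (iv) below is known, see \cite{VZ,MW}. We need (ii) for the converse, and we prove all the implications.

\begin{proposition}\label{prop:azumaya}
The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is Azumaya.
\item $A$ is faithful, $\I$ is the commutant of $\id_A$, and the free bimodule $A\otimes A$ is a quotient of some $F(W)$.
\item $A$ is faithfully projective over $\I$, and $\kappa_{\id}:A\otimes A\to E_\I$ is invertible.
\item $\Fb$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). The three conditions follow from $F$ being faithful, full and essentially surjective, respectively.

(ii)$\Rightarrow$(iii). Let $\pi:F(W)\to A\otimes A$ be a bimodule epimorphism, and put $w=\pi(u\otimes W)$. Replacing $W$ by the image of $w$, we may assume that $w$ is monic. For a bimodule $M$, let
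\[
\nu_M:(A\otimes A)\otimes M\longrightarrow M
\]
be $A\otimes c_{M,A}^{-1}$ followed by the two-sided action. It is natural in $M$. It is a bimodule morphism when the source is the free bimodule tensored with the underlying object of $M$. Moreover $\nu_A=\mu_{\id}$ and $\nu_{F(U)}=\nu_A\otimes U$.

Since $\I$ is the commutant of $\id_A$, the bimodule morphism $\nu_A(\pi\otimes A):F(W\otimes A)\to A$ equals $A\otimes\ev$ for some $\ev:W\otimes A\to\I$. Hence
\begin{equation}\label{eq:nu1}
\nu_{F(W)}(\pi\otimes F(W))=A\otimes\ev\otimes W.
\end{equation}
Compose this with $\pi$, use the naturality of $\nu$, and insert $u$ in the first factor. The result is
\begin{equation}\label{eq:nu2}
w(\ev\otimes W)=\nu_{A\otimes A}(w\otimes\pi).
\end{equation}

Let $k$ be the kernel of $\pi$. As $w$ is monic, \eqref{eq:nu2} gives $(\ev\otimes W)(W\otimes k)=0$. Then \eqref{eq:nu1} gives $\nu_{F(W)}(\pi\otimes k)=0$. Cancelling $\pi$ and inserting $u\otimes u$, we find $k=0$. So $\pi$ is invertible.

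Put $\coev=\pi^{-1}(u\otimes u)$. Then
\[
(A\otimes\ev)(\coev\otimes A)=\nu_A(u\otimes u\otimes A)=\id_A,\qquad
w(\ev\otimes W)(W\otimes\coev)=\nu_{A\otimes A}(w\otimes u\otimes u)=w.
\]
Thus $W$ is a dual of $A$, and $\kappa_{\id}=\pi^{-1}$.

(iii)$\Rightarrow$(i). The functor $A\otimes-:\M\to\M$ has a left adjoint and is exact and faithful. It is therefore monadic by Beck's theorem. It is the composite of $F$ with the monadic forgetful functor ${}_A\M_A\to\M$. So $F$ is an equivalence as soon as the induced morphism of monads is invertible. Its component at $U$ is the bimodule morphism $A\otimes U\otimes A\to F(A^\vee\otimes U)$ extending $\coev\otimes U$. By Lemma \ref{lem:bimod}, this is the isomorphism $(\kappa_{\id}\otimes U)(A\otimes c_{U,A})$.

(iv)$\Rightarrow$(iii). By (i)$\Rightarrow$(iii) for the mirror braiding, $A$ is faithfully projective over $\I$. By Lemma \ref{lem:kappa}, composition with $\kappa_{\id}$ is a bijection from $\Hom_{A,A}(\Fb(W),\Fb(A))\cong\Hom(W,A)$ onto $\Hom_{A,A}(\Fb(W),E_\I)$. Every bimodule is isomorphic to some $\Fb(W)$, so $\kappa_{\id}$ is invertible.

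We have shown (iv)$\Rightarrow$(i). The same statement for the mirror braiding is (i)$\Rightarrow$(iv).
\end{proof}

\subsection{Bijectivity}
\begin{theorem}\label{thm:main}
Let $A$ be an Azumaya monoid in a braided monoidal abelian category with right exact tensor product.
\begin{enumerate}[(i)]
\item $\Gamma:\Inv_\I(A)\to\Aut(A)$ is an isomorphism of groups.
\item More generally, let $R,S$ be submonoids over which $A$ is faithfully projective. Then they have centralizers, they are the commutants of their centralizers, and
\[
\Gamma^{R,S}:\Inv_{R,S}(A)\longrightarrow\Iso(V_S,V_R)
\]
is bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Fb$ is an equivalence, there is a bimodule isomorphism $\Fb(V_S)\to E_S$ for some object $V_S$. By Lemma \ref{lem:kappa}, it equals $\kappa_{g_S}$ for a morphism $g_S$ commuting with $S$. The same lemma and the full faithfulness of $\Fb$ show that $g_S$ is a centralizer. It is dense and has zero annihilator. The same holds for $R$, so (ii) follows from Lemma \ref{lem:double} and Corollary \ref{cor:image}. By Proposition \ref{prop:azumaya}(iii), we may take $R=S=\I$.
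\end{proof}

\begin{remark}\label{rem:kunneth}
For an Azumaya monoid we have $A\otimes A\cong F(A^\vee)$. Hence $A\otimes A\mid A$ holds exactly when $A^\vee$, or equivalently $A$, is a summand of some $\I^n$. Only such monoids are covered by \cite[Corollary 4.9]{AE}.
\end{remark}

There is also a Skolem--Noether theorem in which the target is arbitrary.

\begin{proposition}\label{prop:SN}
Let $A$ be Azumaya, and let $f,g:A\to B$ be monoid morphisms. Then $f$ and $g$ have commutants $R$ and $S$, and there is a unique $X\in\Inv_{R,S}(B)$ with $X\triangleright g=f$.
\end{proposition}
\begin{proof}
Regard $B$ as an $A$-bimodule through $f$ on the left and $g$ on the right. Its central morphisms are those intertwining $(f,g)$. Choose a bimodule isomorphism $f\cdot x:F(J_{f,g})\to B$. As $F$ is fully faithful, $x$ is universal among morphisms intertwining $(f,g)$. So $J_{f,g}$ is the largest subobject with this property, and $BJ_{f,g}=B$.

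By (I1), $R=J_{f,f}$ is a submonoid, and it is the commutant of $f$. The isomorphism $f\cdot i_R:A\otimes R\to B$ is right $R$-linear, so $B\otimes_R-\cong A\otimes-$ is faithful. The same holds for $S=J_{g,g}$. Apply Lemma \ref{lem:criterion} with $X_0=J_{f,g}$ and $Y_0=J_{g,f}$.
\end{proof}

\section{The converse}\label{sec:converse}

We examine in turn the two hypotheses left in Theorem \ref{thm:main}. Again $\M$ is braided and $\mathcal V=\M$.

\subsection{The Azumaya condition}
The braiding gives $A\otimes A$ the multiplication $(m\otimes m)(A\otimes c_{A,A}\otimes A)$. The mirror braiding gives a second one.

\begin{theorem}\label{thm:converse}
For a faithful monoid $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is Azumaya.
\item For each of the braidings $c$ and $\bar c$, any two monoid morphisms from $A$ to a monoid $B$ are conjugate.
\item For each of $c$ and $\bar c$, the morphisms $A\otimes u,\ u\otimes A:A\to A\otimes A$ are conjugate.
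\end{enumerate}
If $\M$ is symmetric, they are also equivalent to each of the following.
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item The Miyashita action $\Gamma$ of $A^{\otimes n}$ is bijective for all $n\geq1$.
\item The Miyashita action $\Gamma$ of $A\otimes A$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{prop:azumaya} and \ref{prop:SN} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Work first with $c$. Put $B=A\otimes A$, $f=A\otimes u$ and $g=u\otimes A$. Then $f\cdot g=\id_B$ and $g\cdot f=c_{A,A}$, so $g$ intertwines $(f,f)$. By hypothesis there is a subobject $X$ which intertwines $(f,g)$ and satisfies $BX=B$.

By (I1), $w=g\cdot i_X$ intertwines $(f,g)$. With $A$ acting through $f$ on the left and $g$ on the right, $B$ is the free bimodule. Hence
\[
f\cdot w=B\cdot i_X:F(A\otimes X)\longrightarrow A\otimes A
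\]
is an epimorphism of bimodules.

Next let $z:U\to A$ intertwine $(\id_A,\id_A)$ with respect to $\bar c$. Equivalently, $\id_A$ intertwines $(z,z)$ with respect to $c$. Applying the monoid morphism $f$, we see that $f$ intertwines $(fz,fz)$. So does $g$, by (I3). Therefore $\id_B=f\cdot g$ intertwines $(fz,fz)$, and so does $X$. But $X$ also intertwines $(fz,gz)$. Thus $i_X\cdot fz=i_X\cdot gz$, and cancellation gives $z\otimes u=u\otimes z$. By Lemma \ref{lem:pure}, $z$ factors through $u$. So $\I$ is the commutant of $\id_A$ with respect to $\bar c$.

The same argument for $\bar c$ shows that $\I$ is the commutant of $\id_A$ with respect to $c$. Hence condition (ii) of Proposition \ref{prop:azumaya} holds.

Now let $\M$ be symmetric. Condition (iii) of Proposition \ref{prop:azumaya} is stable under tensor products, since the morphism $\kappa_{\id}$ of a tensor product is, up to symmetries, the tensor product of those of the factors. So (i)$\Rightarrow$(iv) by Theorem \ref{thm:main}, and (iv)$\Rightarrow$(v) is trivial. Finally, assume (v). The symmetry $\tau$ is an automorphism of $B$, so some $X\in\Inv_\I(B)$ intertwines $(\tau,\id_B)$. It then intertwines $(\tau g,g)=(f,g)$, which gives (iii).
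\end{proof}

\begin{remark}
The tensor square cannot be replaced by $A$ itself. The algebra of upper triangular $2\times2$ matrices over a field is central and has only inner automorphisms. Its $\Gamma$ is therefore bijective, although it is not Azumaya. Faithfulness cannot be omitted, since the $\mathbb Z$-algebra $\mathbb Q$ satisfies (v). We do not know whether one braiding suffices in (iii).
\end{remark}

\subsection{Faithful projectivity}
\begin{theorem}\label{thm:relconverse}
Let $\M$ be symmetric, let $A$ be Azumaya, and let $S$ be a submonoid with centralizer $g:V\to A$. Suppose that $V$ has a dual and that $S$ is the commutant of $g$. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is faithfully projective over $S$.
\item Whenever an Azumaya monoid $A'$ is faithfully projective over a submonoid $S'$, the submonoid $S\otimes S'$ of $A\otimes A'$ has a centralizer, and its Miyashita action is bijective.
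\end{enumerate}
\end{theorem}
\begin{proof}
The morphism $S\otimes S'\to S\otimes A'$ is monic by Lemma \ref{lem:pure}, and $S\otimes A'\to A\otimes A'$ is monic because $A'$ has a dual. So $S\otimes S'$ is indeed a submonoid.

(i)$\Rightarrow$(ii). The tensor product of the duals is a dual of $A\otimes A'$ over $S\otimes S'$. The functor $N\mapsto A\otimes_S(A'\otimes_{S'}N)$ is faithful. Apply Theorem \ref{thm:main} to $A\otimes A'$.

(ii)$\Rightarrow$(i). We use element notation for composites of structure morphisms and symmetries.

\emph{The test monoid.} The unit of $A$ factors through $V$, so $V\otimes-$ is faithful by Lemma \ref{lem:pure}. The same holds for its dual $V^*$, because $V$ is a retract of $V\otimes V^*\otimes V$. Let $A'=V^*\otimes V$ be the monoid of operators acting on the right of $V$. Its morphism $\kappa_{\id}$ permutes the tensor factors, so $A'$ is Azumaya. Let $h:V\to A'$ be given by right multiplications, and let $S'\cong V^{op}$ be the submonoid of left multiplications $\ell_v$. As a right $S'$-module, $A'\cong V^*\otimes S'$. Hence $A'$ is faithfully projective over $S'$.

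\emph{Centralizers and commutants.} Regard $B=A\otimes A'$ as the monoid of left $A$-linear operators acting on the right of $A\otimes V$. Put $f=u\otimes h$ and $g'=g\otimes u_{A'}$. Evaluation at $1\otimes1$ shows that $S'$ has centralizer $A\otimes V$ in $B$, and that $f$ has commutant $R_1=A\otimes S'$. If $P$ has a dual, then a morphism $U\to A\otimes P$ commutes with $S$, or with $g$, in the first factor exactly when its mate $U\otimes P^*\to A$ does. Taking $P=V$ and $P=A'$, we see that $g\otimes h:V\otimes V\to B$ is the centralizer of $S\otimes S'$, and that $S_1=S\otimes A'$ is the commutant of $g'$.

\emph{The flip.} By (ii), the symmetry of $V\otimes V$ is $\Gamma_{X_0}$ for some $X_0\in\Inv_{S\otimes S'}(B)$, with inverse $Y_0$. Restricting to the first factor, $X_0$ intertwines $(f,g')$ and $Y_0$ intertwines $(g',f)$. By Lemma \ref{lem:criterion}, the largest subobject $X$ intertwining $(f,g')$ belongs to $\Inv_{R_1,S_1}(B)$.

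An operator $x$ intertwines $(f,g')$ exactly when
\[
(1\otimes v'v)x=\big((1\otimes v')x\big)(g(v)\otimes1).
\]
Hence $x\mapsto(1\otimes1)x$ identifies $X$ with $A\otimes V$. Under this identification, $S\otimes A'$ acts on the right factor by factor, while $a\otimes\ell_v\in R_1$ acts by $b\otimes v'\mapsto ab\,g(v)\otimes v'$. So $X$ is the tensor product of the $(R_1,S)$-bimodule $A$ and the $(\I,A')$-bimodule $V$.

The latter is invertible. Indeed $V^*\otimes V=A'$, and the evaluation $V\otimes_{A'}V^*\to\I$ becomes invertible under the exact faithful functor $-\otimes V$. Consequently
\[
A\cong X\otimes_{S\otimes A'}(S\otimes V^*)
\]
is an invertible $(R_1,S)$-bimodule. Thus $A\otimes_S-$ is faithful. Finally, $R_1$ has a dual as a right $R_1$-module, so $A\cong R_1\otimes_{R_1}A$ has a dual as a right $S$-module.
\end{proof}

\section{Miyashita action without a braiding}\label{sec:nobraid}

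We now apply Theorem \ref{thm:conj} with two other sources of central objects: summands of sums of copies of $\I$, and the whole Drinfeld centre.

\subsection{The map $\Phi$}
Let $\M$ be linear over a commutative ring $k$, with $k$-bilinear tensor product. A finitely generated projective $k$-module $Q$ defines an object $Q\otimes_k\I$ of $\ZM$, a summand of some $\I^n$. This construction is monoidal in $Q$, and
\[
\Hom(U,A\otimes(Q\otimes_k\I))\cong\Hom(U,A)\otimes_kQ.
\]

\begin{theorem}\label{thm:H}
Suppose that $k\to\End_{A,A}(A)$ is bijective. Let $R,S$ be submonoids over which $A$ is faithfully projective, with $A\otimes_RA\mid A$ and $A\otimes_SA\mid A$. Then $\Phi$ is a bijection from $\Inv_{R,S}(A)$ onto the set of $k$-algebra isomorphisms $\Z_S(A)\to\Z_R(A)$.
\end{theorem}
\begin{proof}
The $k$-module $\Z_S(A)\cong\Hom_{A,A}(A\otimes_SA,A)$ is finitely generated and projective. Let $g_S:\Z_S(A)\otimes_k\I\to A$ be the tautological monoid morphism. For a bimodule $P$, consider
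\[
\Hom(U,A)\otimes_k\Hom_{A,A}(P,A)\longrightarrow\Hom_{\text{-}A}(U\otimes P,A),\qquad x\otimes\phi\longmapsto x\cdot\phi.
\]
This map is natural in $P$ and bijective for $P=A$. It is therefore bijective for $P=A\otimes_SA$. In that case its target is $\Hom_{\text{-}S}(U\otimes A,A)$, and the map is $\Hom(U,\kappa_{g_S})$. So $\kappa_{g_S}$ is invertible, and so is $\kappa_{g_R}$.

For an isomorphism $\theta:\Z_S(A)\to\Z_R(A)$, Theorem \ref{thm:conj} gives a unique $X$ with $X\triangleright g_S=g_R(\theta\otimes_k\I)$. This equation says that $\Phi_X=\theta$.
\end{proof}

The setting of \cite[Theorem 3.12]{AE} is that of a \emph{Penrose} category, where one may take $k=\End(\I)$. The condition written ${}_1J_1=\I$ there means that $u$ is monic and that every $x:U\to A$ commuting with all $t\in\Z(A)$ factors through $u$. Let $\Omega:\Aut(A)\to\Aut_k(\Z(A))$ be the natural map.

\begin{proposition}\label{prop:penrose}
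Let $\M$ be Penrose, and suppose that $A\otimes A\mid A$.
\begin{enumerate}[(i)]
\item If $A$ is faithfully projective over $\I$, then $\Phi:\Inv_\I(A)\to\Aut_k(\Z(A))$ is bijective.
\item If ${}_1J_1=\I$, then $\Phi$ is injective and its image contains that of $\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Bimodule endomorphisms of $A$ are the multiplications by central morphisms $t:\I\to A$. In case (i), such a $t$ acts in the same way on both sides of $A\otimes A$, since it does so on $A^n$. So $t\otimes u=u\otimes t$, and $t\in ku$ by Lemma \ref{lem:pure}. In case (ii), $t\in ku$ by hypothesis. In both cases $\End_{A,A}(A)=k$, and (i) follows from Theorem \ref{thm:H}.

For (ii), note that $\Z(A)$ is a faithful finitely generated projective $k$-algebra. So $k$ is a direct summand of it, see \cite[Chapter III]{KO}. On summands of the bimodules $A^n$, the functor $\Hom_{A,A}(-,A)$ is fully faithful, and it sends $m$ to the inclusion $k\to\Z(A)$. Hence $m$ splits, and $A\otimes A\sim A$. Twisting the right action by $\alpha\in\Aut(A)$, we get
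\[
A_\alpha\sim A\otimes A_\alpha\cong A\otimes A\sim A.
\]

Bimodule morphisms $A_\alpha\to A$ are right multiplications by morphisms $x\in\Z(A)$ with $x\cdot A=\alpha\cdot x$. Those in the other direction are given by $y\in\Z(A)$ with $y\cdot\alpha=A\cdot y$. So there are finitely many $x_i,x'_j$ of the first kind and $y_i,y'_j$ of the second, with
\[
\sum x_i\cdot y_i=u=\sum y'_j\cdot x'_j.
\]
Let $X_0$ be the sum of the images of the $x_i,x'_j$, and $Y_0$ that of the $y_i,y'_j$. Both $g_\I$ and $\alpha g_\I$ have commutant $\I$. By Lemma \ref{lem:criterion}(ii)(a), $\Omega(\alpha)$ lies in the image of $\Phi$. Injectivity follows from Lemma \ref{lem:criterion}(i).
\end{proof}

\subsection{Simple algebras in finite tensor categories}\label{ssec:finite}
Let $\M$ be a finite tensor category over an algebraically closed field, and take $\mathcal V=\ZM$. A monoid is \emph{simple} if it is nonzero and has no nonzero proper ideal. We use the following known results.
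\begin{enumerate}[({T}1)]
\item The module category $\M_S$ is exact if and only if $S$ is a finite product of simple monoids \cite[Theorem 7.1]{CSZ}. Every additive module functor defined on an exact module category is exact \cite[\S3]{EO}.
\item Let $\mathcal B$ be a finite tensor category. Its projective objects are injective. Its centre $\mathfrak Z(\mathcal B)$ is a finite tensor category, and every object of $\mathcal B$ is a subquotient of an object coming from $\mathfrak Z(\mathcal B)$ \cite[\S\S2--3]{EO}.
\item If $\M_A$ is exact and indecomposable, then ${}_A\M_A$ is a finite tensor category. The monoidal functor $\Fb$ then lifts to an equivalence $\ZM\to\mathfrak Z({}_A\M_A)$ \cite{Sch}, \cite[\S3]{EO}.
\end{enumerate}

Every submonoid $S$ has a centralizer. Indeed, the functor $W\mapsto\Hom_{A,S}(\Fb(W),A)$ sends cokernels to kernels, so it is representable on the finite category $\ZM$. For example, $V_\I$ is the image of $A$ under the right adjoint of the forgetful functor. The centralizer $j:Z\to A$ of $A$ itself is the \emph{full centre} of \cite{Da}. We have $j=g_S\iota_S$ for a unique $\iota_S:Z\to V_S$. Let $\Iso_Z(V_S,V_R)$ be the set of monoid isomorphisms $\theta$ in $\ZM$ with $\theta\iota_S=\iota_R$.

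\begin{theorem}\label{thm:finite}
Let $A$ be a simple monoid in a finite tensor category, and let $R,S$ be submonoids which are finite products of simple monoids. Then Miyashita action is a bijection
\[
\Inv_{R,S}(A)\cong\Iso_Z(V_S,V_R).
\]
In particular, $\Inv_\I(A)\cong\Aut_Z(V_\I)$ as groups.
\end{theorem}
\begin{proof}
\emph{Step 1: faithful projectivity.} The right adjoint of $-\otimes A:\M\to\M_S$ is a module functor. By (T1) it is exact, so it has the form $-\otimes_SA^\vee$. The unit and counit of the adjunction make $A^\vee$ a dual of $A$. By (T1), each functor $-\otimes_SN$ is exact as well. So every $\eta_N$ is monic, and $A\otimes_S-$ is faithful. The same holds for $R$.

\emph{Step 2: density.} By (T1)--(T3), a projective object of ${}_A\M_A$ is a subquotient of some $\Fb(W)$. Being projective and injective, it is a summand of $\Fb(W)$. Hence every bimodule is a quotient of some $\Fb(W)$. By Lemma \ref{lem:kappa}, an epimorphism $\Fb(W)\to E_S$ factors through $\kappa_{g_S}$. So $g_S$ is dense, and so is $g_R$. Corollary \ref{cor:image} shows that $\Gamma^{R,S}$ is injective. Its image lies in $\Iso_Z(V_S,V_R)$, because $X\triangleright j=j$ for every $X$.

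\emph{Step 3: annihilators.} Let $\theta\in\Iso_Z(V_S,V_R)$, and put $V=V_S$, $g=g_S$ and $f=g_R\theta$. Then $j=g\iota_S=f\iota_S$. By Theorem \ref{thm:conj}, it remains to prove that $\Ann(f)=\Ann(g)$. Both are sub-bimodules of $\Fb(V)$, so by Step 2 each is the image of a bimodule morphism $\psi:\Fb(W)\to\Fb(V)$. It therefore suffices to show that, for every such $\psi$, we have $\kappa_f\psi=0$ if and only if $\kappa_g\psi=0$.

Put $w=\psi(u\otimes W)$. Choose a dual $V'$ of $V$ in $\ZM$, with evaluation $e:V\otimes V'\to\I$ and coevaluation $d:\I\to V'\otimes V$. Let
\[
h=(A\otimes e)(w\otimes V'):W\otimes V'\longrightarrow A.
\]
Its left $A$-linear extension is the bimodule morphism $\Fb(e)(\psi\otimes_A\Fb(V'))$. So $h$ commutes with $A$, and $h=jh_0$ for some $h_0$ in $\ZM$. Hence $w=(j\otimes V)w_0$, where $w_0=(h_0\otimes V)(W\otimes d)$ is a morphism in $\ZM$.

Put $p=m_V(\iota_S\otimes V)w_0:W\to V$. Under Lemma \ref{lem:kappa}, the bimodule morphism $\kappa_g\psi$ corresponds to
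\[
\mu_g(w\otimes u)=(j\cdot g)w_0=gp.
\]
In the same way $\kappa_f\psi$ corresponds to $fp$. Both $g$ and $f$ have the universal property of a centralizer. So each of $gp$ and $fp$ vanishes exactly when $p=0$.
\end{proof}

\begin{example}
Let $G$ be a finite group, and let $A=kG$ in the category of $G$-graded vector spaces. Then $\Inv_\I(A)\cong G$, whereas $\Z(A)=k$, so $\Phi$ is trivial. If $G$ is not abelian, the category has no braiding. Theorem \ref{thm:finite} still applies and recovers $G$ as $\Aut_Z(V_\I)$.
\end{example}

\section{Application to comodule algebras over a flat Hopf algebroid}\label{sec:hopf}

Let $(K,H)$ be a commutative flat Hopf algebroid. Its comodules form a symmetric monoidal abelian category, and the forgetful functor to $K$-modules is exact, faithful and symmetric monoidal. A comodule has a dual exactly when it is finitely generated and projective over $K$, see \cite[\S5]{AE}. For a comodule algebra $A$, write $\Inv^H_K(A)$ for the group of invertible subcomodules and $\Aut^H_K(A)$ for the group of colinear algebra automorphisms.

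\begin{corollary}\label{cor:hopf}
An $H$-comodule algebra $A$ is an Azumaya monoid if and only if it is an Azumaya $K$-algebra. In that case the classical Miyashita action restricts to an isomorphism
\[
\Inv^H_K(A)\cong\Aut^H_K(A).
\]
\end{corollary}
\begin{proof}
Use Proposition \ref{prop:azumaya}(iii). If $A$ is an Azumaya monoid, then it is finitely generated and projective over $K$, its unit is injective, and $A\otimes_KA^{op}\to\End_K(A)$ is bijective. So it is an Azumaya $K$-algebra. Conversely, an Azumaya $K$-algebra is faithfully flat over $K$ and has a dual, and the forgetful functor reflects the invertibility of $\kappa_{\id}$.

The isomorphism is that of Theorem \ref{thm:main}(i). The forgetful functor preserves the equation characterizing $X\triangleright\id_A$ in Proposition \ref{prop:action}. So this isomorphism is the restriction of the classical action.
\end{proof}

This removes both extra hypotheses from \cite[Corollary 5.5]{AE}. It also proves the compatibility and the colinearity discussed in \cite[Remark 5.6]{AE}.

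\begin{example}
Let $P$ be the two-dimensional irreducible complex representation of the dihedral group of order $8$, and let $A=\End(P)$. The unit object is not a generator, and $A\otimes A\mid A$ fails by Remark \ref{rem:kunneth}. The algebra $A$ is the direct sum of the four one-dimensional representations, and these summands are its invertible subobjects. By Corollary \ref{cor:hopf}, its group of equivariant automorphisms is $(\mathbb Z/2)^2$.
\end{example}

\end{document}
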